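\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\F{\mathcal F}\def\C{\mathcal C}\def\1{\mathbf 1}
\def\vs{\varsigma}\def\eps{\varepsilon}\def\vp{\varphi}
\allowdisplaybreaks

\title{Exact Wasserstein asymptotics for compound Hawkes martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Malliavin-Stein method gives upper bounds of order $T^{-1/2}$ in the central limit theorem for compensated compound Hawkes processes. We find the exact asymptotics of the Wasserstein distance, through an Edgeworth expansion in $L^1$ which contains a periodic term. For linear processes, and for stationary non-linear processes, we assume only stability and a third moment for the marks. Non-linear processes started from an empty past are covered up to one degenerate case. For the linear process, the periodic term is present exactly when the integrated tail of the kernel is square integrable.
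\end{abstract}

\section{Introduction}

Hawkes processes \cite{Hawkes,BM} describe arrivals whose rate reacts to earlier arrivals. They are standard models in seismology, neuroscience, finance and insurance. The intensity of such a process $H$ is
$$\lambda_t=h\Big(\int_{(0,t)}\Phi(t-s)\,dH_s\Big),$$
and the process is linear when $\Phi\ge0$ and $h(x)=\mu+x$ on $\R_+$. Attach to the points i.i.d.\ marks $Y_i$ with mean $m$, and let $X_t=\sum_{i\le H_t}Y_i$. Under a stability condition,
$$F_T:=\frac{X_T-m\int_0^T\lambda_t\,dt}{\sqrt T}$$
converges in law to a Gaussian distribution $\mathcal N(0,\gamma^2)$; see \cite{BDHM} for the linear process without marks.

Following Torrisi \cite{Torrisi}, Hillairet, Huang, Khabou and R\'eveillac \cite{HHKR} applied the Malliavin-Stein method to $F_T$. For linear processes with an exponential or Erlang kernel they proved the Wasserstein bound
\begin{equation}\label{eq:old}
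d_W\big(F_T,\mathcal N(0,\gamma^2)\big)\le C/\sqrt T .
\end{equation}
Khabou, Privault and R\'eveillac \cite{KPR} extended it to all kernels with $\int t\Phi(t)dt<\infty$, and Coutin, Massat and R\'eveillac \cite{CMR} to non-linear processes. Related estimates, including Kolmogorov and functional ones, are in \cite{KT,Massat1,Massat2}. All these results are upper bounds.

For i.i.d.\ sums much more is known. Esseen \cite{Esseen} proved that $\sqrt n\,d_W$ converges, and the limit is an explicit function of the third moment and of the lattice span (see also \cite{Zolotarev}). For Hawkes processes, the refined expansions we know of concern the number of points of a linear process \cite{GZ}, or the exponential kernel \cite{Goda}. The general results for dependent sequences in \cite{DR,JWZ} require a quantitative decay of dependence, which stability alone does not provide.

In this paper we prove Esseen's theorem for $F_T$. With $G$ standard Gaussian and $U$ an independent uniform variable, Theorem \ref{th:main} gives
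\begin{equation}\label{eq:new}
\lim_{T\to\infty}\sqrt T\,d_W\big(F_T,\mathcal N(0,\operatorname{Var}F_T)\big)=\E\big|a(G^2-1)-S(U)\big| .
\end{equation}
Here $a$ is an explicit skewness coefficient, and $S$ is a periodic function created by the points close to the ends of $[0,T]$. We also find the exact asymptotics of the left side of \eqref{eq:old}. As an example, take the linear process with $Y_i=1$, and put $\rho=\|\Phi\|_1$ and $\bar\Phi(t)=\int_t^\infty\Phi$. Then the limit \eqref{eq:new} equals
$$\frac{2(1+2\rho)}{3(1-\rho)\sqrt{2\pi e}}\quad\text{if}\quad\int_0^\infty\bar\Phi^2=\infty,$$
and it is strictly larger otherwise (Theorem \ref{th:lin}). For the usual kernels and a positive $h$, any non-linearity removes the periodic term (Proposition \ref{prop:rigid}). One degenerate non-linear case is left open, and there we obtain two-sided bounds only; see Remark \ref{rk:C}.

We use the Malliavin calculus of \cite{HHKR}, and a second integration by parts as in \cite{KPR,CMR}. Extracting an Edgeworth term from Stein's equation goes back to \cite{Barbour,NP}. The alternative between aperiodicity and a coboundary, used in Lemma \ref{lem:arith}, is classical in local limit theory; see \cite{AD}. What replaces a mixing rate here is a compactness argument. We translate the test function and show, by the Choquet-Deny theorem, that the limiting error is a periodic function of the translation. We then compute its Fourier coefficients.

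Section \ref{sec:not} introduces the processes and the tools. Section \ref{sec:main} contains the general theorem and its applications. The technical lemmata are proved in the Appendix (Section \ref{sec:app}).

\section{Notations and preliminaries}\label{sec:not}

\subsection{Stochastic analysis on the Poisson space}

Let $\nu$ be the law of the marks, and $N$ a Poisson measure on $\R\times\R_+\times\R$ with intensity $dt\,d\theta\,\nu(dx)$. We write $\F_t$ for its history up to time $t$, and $\E_t=\E[\,\cdot\,|\F_t]$. The time shifts $\tau_t$ form an ergodic flow, and $\bigcap_t\F_t$ is trivial. A process is called stationary if it has the form $Y\circ\tau_t$.

Let $D_{(t,\theta,x)}F=F(N+\delta_{(t,\theta,x)})-F(N)$, and let $\delta^N(Z)$ be the compensated integral of a predictable process $Z$. We use the Mecke, Clark-Ocone and Poincar\'e formulae \cite{LP,LP11}:
\begin{align}
\E[F\delta^N(Z)]&=\E\int Z\,DF\,dt\,d\theta\,\nu(dx),&&F\text{ bounded},\ Z\text{ integrable},\label{eq:ibp}\\
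F-\E F&=\delta^N\big(\E_t[D_{(t,\theta,x)}F]\big),&&F\in L^2,\label{eq:CO}\\
\E|F-\E F|^2&\le\E\int|DF|^2\,dt\,d\theta\,\nu(dx),&&F\in L^2.\label{eq:Poinc}
\end{align}
In \eqref{eq:CO} a predictable version of the integrand is taken.

\subsection{The compound Hawkes process}

The next two assumptions hold throughout.

\begin{assumption}
$\int|x|^3\nu(dx)<\infty$ and $\nu\ne\delta_0$. The first three moments of $\nu$ are denoted by $m$, $\vartheta^2$ and $m_3$.
\end{assumption}

\begin{assumption}
The map $h:\R\to\R_+$ is $1$-Lipschitz with $\mu:=h(0)>0$. The kernel $\Phi:\R_+\to\R$ is Borel with $\rho:=\|\Phi\|_1<1$.
\end{assumption}

\noindent Up to rescaling $h$ and $\Phi$, this is the stability condition of \cite{BM}. We extend $\Phi$ by $0$ to negative times and set
$$\psi=\sum_{n\ge1}|\Phi|^{*n},\qquad\bar\Phi(t)=\int_t^\infty|\Phi|,\qquad\bar\psi(t)=\int_t^\infty\psi,\qquad\eta=\bar\Phi+\psi*\bar\Phi,$$
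with convolutions taken on $\R_+$. Then $\psi$ is integrable, $\eta$ is bounded and tends to $0$, and $\eta=\bar\Phi+|\Phi|*\eta$. Consider the equation
\begin{equation}\label{eq:H}
H(ds)=N(ds,[0,\lambda_s],\R),\qquad\lambda_s=h\Big(\int_{(-\infty,s)}\Phi(s-r)H(dr)\Big).
\end{equation}
The process \emph{started at $0$} has $\lambda_s=0$ for $s\le0$ and solves \eqref{eq:H} for $s>0$. The \emph{stationary} process solves it on $\R$. Both are obtained by Picard iteration and are adapted \cite{BM}. Since $h(x)\le\mu+|x|$, both are dominated by the stationary linear process with parameters $(\mu,|\Phi|)$. In particular $\E\lambda_s\le\mu/(1-\rho)$ and $\Lambda_T:=\int_0^T\lambda_s\,ds\in L^2$.

The notation $(H,\lambda)$ stands for either version, and a tilde marks the stationary one. We put
$$M_T=\delta^N\big(x\1_{\{0<s\le T,\,\theta\le\lambda_s\}}\big)=X_T-m\Lambda_T,\qquad F_T=M_T/\sqrt T,$$
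$$\sigma^2=\E\tilde\lambda_0,\qquad\gamma^2=\sigma^2\vartheta^2,\qquad\vs^2=\vs_T^2=\E M_T^2=\vartheta^2\E\Lambda_T .$$
We have $\sigma^2>0$, because an empty process would have intensity $\mu$. Below, $T$ is large and $C$ is a constant independent of $T$.

\subsection{Malliavin analysis of the Hawkes martingale}

Let $(H^t,\lambda^t)$ agree with $(H,\lambda)$ before $t$, have a point at $t$, and solve \eqref{eq:H} after $t$. For $t\le T\le\infty$ set
$$\hat M^t_T=\delta^N\big(x\1_{\{t<s\le T\}}(\1_{\{\theta\le\lambda^t_s\}}-\1_{\{\theta\le\lambda_s\}})\big),\qquad\Delta_{t,x}=x+\hat M_T^t .$$
For the stationary process we write $K^t_T$ instead of $\hat M^t_T$, and $K^t=K^t_\infty$. An atom added above the graph of $\lambda$ changes nothing, and an atom added below it turns $H$ into $H^t$. Hence, as in \cite{HHKR},
$$D_{(t,\theta,x)}M_T=\1_{\{\theta\le\lambda_t\}}\Delta_{t,x},\qquad0<t\le T.$$

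\begin{lemma}\label{lem:couple}
For $s>t$ and $t\le T\le T'\le\infty$,
\begin{equation}\label{eq:c1}
\E_t|\lambda^t_s-\lambda_s|\le\psi(s-t),\qquad\E_t|\hat M^t_{T'}-\hat M^t_T|^2\le\vartheta^2\bar\psi(T-t).
\end{equation}
Let $\zeta(s)=\int_{(-\infty,0]}|\Phi(s-r)|\tilde H(dr)$ and $\hat\zeta=\zeta+\psi*\zeta$, so that $\E\hat\zeta=\sigma^2\eta$. For $s,t>0$,
\begin{equation}\label{eq:c2}
\E_0|\lambda_s-\tilde\lambda_s|\vee\E_0|\lambda^t_s-\tilde\lambda^t_s|\le\hat\zeta(s),\qquad\E_0|\hat M^t_T-K^t_T|^2\le4\vartheta^2\int_t^T\hat\zeta .
\end{equation}
In particular $\vs_T^2/T\to\gamma^2$.
\end{lemma}

\begin{proof}
Let $H,H'$ solve \eqref{eq:H} after a time $t_0$, possibly with a common forced point. After $t_0$ the point process $|H-H'|$ has intensity $|\lambda-\lambda'|$. So $y(s)=\E_{t_0}|\lambda_s-\lambda'_s|$ satisfies $y\le z+|\Phi|*y$ on $(t_0,\infty)$, where $z(s)=\int_{(-\infty,t_0]}|\Phi(s-r)|\,|H-H'|(dr)$. By domination $y$ is locally integrable, and iteration gives $y\le z+\psi*z$. Take $t_0=t$ for \eqref{eq:c1} and $t_0=0$ for \eqref{eq:c2}. The bounds on the martingales follow by isometry.
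\end{proof}

\begin{definition}
Let $\chi=\E\big[\tilde\lambda_0\int_0^\infty(\tilde\lambda^0_s-\tilde\lambda_s)ds\big]$ and
$$\kappa=\sigma^2m_3+3m\vartheta^2\chi,\qquad a=\frac{\kappa}{6\gamma^2},\qquad\Pi(A)=\frac1{\sigma^2}\E\Big[\tilde\lambda_0\int\1_A(x+K^0)\,\nu(dx)\Big].$$
Thus $\Pi$ is the law of the total effect of one extra point, and $\Pi\ne\delta_0$. The closed group generated by its support is either $b\Z$ with $b>0$, or $\R$, in which case we set $b=0$. When $b>0$ we write $u_j=2\pi j/b$.
\end{definition}

In the linear case we use the cluster representation \cite{HO}. Immigrants arrive at rate $\mu$, and a point at $r$ has a Poisson process of children with intensity $\Phi(\cdot-r)$. Let $\Sigma_t$ be the sum of $\bar\Phi(t-r)$ over the points $r\le t$ of a cluster rooted at $0$.

\begin{lemma}\label{lem:lin}
In the linear case, $\sigma^2=\mu/(1-\rho)$ and $\chi=\sigma^2\rho/(1-\rho)$. The span $b$ is the largest number such that $Y_1-m\rho\in b\Z$ a.s., and $b=0$ if there is none. If $b>0$ and $u=u_j$, the process started at $0$ satisfies
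\begin{equation}\label{eq:cf}
\E e^{iuM_T}=\exp\Big(-ium\mu T+\mu\int_0^T\E\big[e^{ium\Sigma_t}-1\big]dt\Big).
\end{equation}
\end{lemma}

\begin{proof}
The difference $H^t-H$ is a cluster independent of $\F_t$. Its size $n$ has mean $1/(1-\rho)$, and $\int_t^\infty(\lambda^t_s-\lambda_s)ds=\rho n$. So $\Pi$ is the law of $\sum_{i\le n}(Y_i-m\rho)$, and $\P(n=1)=e^{-\rho}>0$. This gives $\chi$ and $b$. If $T_i$ are the points of $H$, then
\begin{equation}\label{eq:Mlin}
M_T=\sum_{T_i\le T}(Y_i-m\rho)-m\mu T+m\sum_{T_i\le T}\bar\Phi(T-T_i).
\end{equation}
The first sum lies in $b\Z$. Splitting the second into clusters gives \eqref{eq:cf}.
\end{proof}

\subsection{Stein's method and the Choquet-Deny theorem}

Recall that $d_W(X,Y)=\sup|\E\vp(X)-\E\vp(Y)|$ over $1$-Lipschitz $\vp$, and that this is also the $L^1$ distance between the distribution functions. Let $G$ be standard Gaussian, with distribution function $\mathsf N$ and density $\mathsf n$. The bounded solution $f$ of
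$$\vs^2f'(x)-xf(x)=\vp(x)-\E\vp(\vs G)$$
satisfies the following bounds in supremum norm (\cite[Lemma 2.4]{CGS}, and \cite{Daly} for $f'''$):
\begin{equation}\label{eq:stein}
\begin{gathered}
\|f\|\le2\|\vp'\|,\qquad\|f'\|\le\|\vp'\|/\vs,\qquad\|f''\|\le2\|\vp'\|/\vs^2,\qquad\|f'''\|\le2\|\vp''\|/\vs^2,\\
\|f\|\le3\|\vp\|/\vs,\qquad\|f'\|\le4\|\vp\|/\vs^2 .
\end{gathered}
\end{equation}
Multiplying the equation at $x=\vs G$ by $G^3-3G$ and integrating by parts gives
\begin{equation}\label{eq:herm}
3\vs^2\,\E f''(\vs G)=-\E[\vp'(\vs G)(G^2-1)].
\end{equation}

Finally, we use the Choquet-Deny theorem \cite{CD}. If $Q$ is a probability measure on $\R$, a bounded continuous function $k$ with $k(y)=\int k(y+z)Q(dz)$ for all $y$ is invariant under translation by every point of the support of $Q$.

\section{Main results}\label{sec:main}

\subsection{The general result}

For a random variable $Y$ and $b>0$ define, with $\{\cdot\}$ the fractional part,
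\begin{equation}\label{eq:S}
S_Y(x)=b\,\E\Big[\frac12-\Big\{\frac{x-Y}b\Big\}\Big]=-\sum_{j\ne0}\frac{\E e^{iu_jY}}{iu_j}\,e^{-iu_jx}.
\end{equation}
The series converges in $L^2([0,b])$, uniformly in $Y$. We set $S_Y=0$ if $b=0$. Let $U$ be uniform on $[0,b]$ and independent of $G$, and let
$$\C_0=|a|\,\E|G^2-1|=\frac{2|\kappa|}{3\gamma^2\sqrt{2\pi e}},\qquad v_T=\vs_T-\gamma\sqrt T .$$
For the non-stationary process we shall need the condition
\begin{equation}\tag{C}
b=0,\quad\text{or}\quad m=0,\quad\text{or}\quad\bar\Phi\in L^2,\quad\text{or}\quad\text{the process is linear.}
\end{equation}

\begin{theorem}\label{th:main}
Suppose that the process is stationary, or that it is started at $0$ and satisfies {\rm(C)}. Then the following holds as $T\to\infty$.
\begin{itemize}
\item[(i)] $\displaystyle\int_\R\Big|\P(M_T\le x)-\mathsf N\Big(\frac x\vs\Big)-\frac1\vs\mathsf n\Big(\frac x\vs\Big)\Big[a\Big(1-\frac{x^2}{\vs^2}\Big)+S_{M_T}(x)\Big]\Big|\,dx\longrightarrow0$.
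\item[(ii)] If $b>0$, there are constants $c_T$ and a random variable $B$ such that $M_T-c_T\to B$ in law modulo $b$. With $\C(v)=\E|a(G^2-1)+vG-S_B(U)|$, where $S_B=0$ if $b=0$,
\begin{align}
\sqrt T\,d_W\big(F_T,\mathcal N(0,\operatorname{Var}F_T)\big)&\longrightarrow\C(0),\label{eq:lim1}\\
\sqrt T\,d_W\big(F_T,\mathcal N(0,\gamma^2)\big)&=\C(v_T)+o(1+|v_T|).\label{eq:lim2}
\end{align}
In the stationary case $v_T=0$. Otherwise $v_T\to0$ as soon as $\bar\Phi(t)=o(t^{-1/2})$.
\end{itemize}
Without {\rm(C)}, every limit point of the left side of \eqref{eq:lim1} lies in $[\C_0,\C_0+b/4]$.
\end{theorem}

\begin{remark}\label{rk:C}
Condition (C) holds for every kernel with $\int t|\Phi(t)|dt<\infty$, since $\bar\Phi$ is then bounded and integrable. It holds if $\nu$ is not carried by a translate of a lattice, since then $b=0$. By Proposition \ref{prop:rigid} it also holds if $h>0$ and $\Phi$ is not lattice valued near the origin. We do not know whether \eqref{eq:lim1} holds for a process started at $0$ when (C) fails.
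\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $M=M_T$. By the duality between $L^1$ and $L^\infty$, (i) means that
\begin{equation}\label{eq:dual}
\E\vp(M)-\E\vp(\vs G)-\E\big[\vp'(\vs G)\big(a(G^2-1)-S_M(\vs G)\big)\big]\longrightarrow0
\end{equation}
for every sequence of times $T\to\infty$ and of $1$-Lipschitz functions $\vp=\vp_T$. It is enough to prove this along a subsequence. Set
$$\Gamma_T(y)=\E\vp(M+y)-\E\vp(\vs G+y).$$
These functions are $2$-Lipschitz, and $|\Gamma_T|\le d_W(M,\vs G)\le C$ by Lemma \ref{lem:smooth}. So we may assume that $\Gamma_T\to\Gamma$ locally uniformly, with $\Gamma$ bounded and Lipschitz. We have to identify $\Gamma(0)$. We often use that shifting $\vs G$ by $y$ changes its law by $O(|y|/\vs)$ in total variation.

\medskip\noindent\textbf{Step 1: $\Gamma$ is periodic.}
Fix $y,l\in\R$. The functions $g=\vp(\cdot+y+l)-\vp(\cdot+y)$ are uniformly bounded and Lipschitz, and $\Gamma_T(y+l)-\Gamma_T(y)=\E g(M)-\E g(\vs G)$. By Lemma \ref{lem:harm}, $\int\E g(M+z)\Pi(dz)-\E g(M)\to0$, and the same is true for $\vs G$. Hence $k=\Gamma(\cdot+l)-\Gamma$ satisfies $k(y)=\int k(y+z)\Pi(dz)$ for all $y$.

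Let $z$ be in the support of $\Pi$. By the Choquet-Deny theorem $k(z)=k(0)$, that is, $\Gamma(l+z)-\Gamma(l)$ does not depend on $l$. This constant is zero because $\Gamma$ is bounded. So $\Gamma$ is constant if $b=0$, and $b$-periodic if $b>0$. Let $\hat\Gamma(0)$ denote its mean value.

\medskip\noindent\textbf{Step 2: the mean value.}
Let $R>0$, a multiple of $b$ if $b>0$, and let $\vp_R=R^{-1}\int_0^R\vp(\cdot+y)dy$. Then
$$\hat\Gamma(0)=\lim_T\big(\E\vp_R(M)-\E\vp_R(\vs G)\big),\qquad\|\vp_R'\|\le1,\qquad\|\vp_R''\|\le2/R .$$
Moreover $\E[(\vp_R'-\vp')(\vs G)(G^2-1)]=O(R/\vs)$. Applying Lemma \ref{lem:smooth} and letting $R\to\infty$, we get
\begin{equation}\label{eq:mean}
\hat\Gamma(0)=\lim_T\,a\,\E[\vp'(\vs G)(G^2-1)].
\end{equation}
This proves \eqref{eq:dual} when $b=0$.

Condition (C) has not been used so far. The choice $\vp'(x)=\operatorname{sign}(a(x^2-\vs^2))$ gives $\hat\Gamma(0)=\C_0$, and therefore $\liminf d_W(M,\vs G)\ge\C_0$. For any $\vp$ we have $|\hat\Gamma(0)|\le\C_0$. If $b>0$, averaging $\vp(\cdot+y)$ over $|y|\le b/2$ changes $\E\vp(M)$ by at most $b/4$ and $\E\vp(\vs G)$ by $o(1)$. So $|\Gamma(0)|\le\C_0+b/4$, which proves the last assertion of the theorem.

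\medskip\noindent\textbf{Step 3: the other Fourier coefficients.}
Let $b>0$ and $u=u_j$ with $j\ne0$, and take $R$ as above. The function
$$g(x)=\frac1R\int_x^{x+R}\vp'(z)e^{-iuz}dz$$
is bounded by $1$ and $(2/R)$-Lipschitz. Integrate by parts, using $\Gamma_T(R)-\Gamma_T(0)\to0$. The coefficient $\hat\Gamma(j)=R^{-1}\int_0^R\Gamma(y)e^{-iuy}dy$ then satisfies
$$iu\,\hat\Gamma(j)=\lim_T\frac1R\int_0^R\Gamma_T'(y)e^{-iuy}dy=\lim_T\E[e^{iuM}g(M)].$$
The Gaussian part of $\Gamma_T'$ has disappeared because it is constant on $[0,R]$ up to $O(R/\vs)$. Also $\E g(\vs G)=\E[\vp'(\vs G)e^{-iu\vs G}]+O(R/\vs)$. Applying Lemma \ref{lem:arith} and letting $R\to\infty$, we get
$$\hat\Gamma(j)=\lim_T\,\E\Big[\vp'(\vs G)\,\frac{\E e^{iu_jM}}{iu_j}\,e^{-iu_j\vs G}\Big].$$
Since $\Gamma$ is Lipschitz, $\Gamma(0)=\lim_J\sum_{|j|\le J}\hat\Gamma(j)$. The law of $\vs G$ modulo $b$ has a density bounded uniformly in $T$. So the terms $|j|>J$ of \eqref{eq:S} contribute $O(J^{-1/2})$ to $\E[\vp'(\vs G)S_M(\vs G)]$. Together with \eqref{eq:mean}, this proves \eqref{eq:dual} and hence (i).

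\medskip\noindent\textbf{Step 4: proof of (ii).}
Lemma \ref{lem:arith} provides $c_T$ and $B$. Let $v=0$ or $v=v_T$, so that $v=o(\vs)$. By Taylor's formula, $\mathsf N(x/\vs)-\mathsf N(x/(\vs-v))=-vx\vs^{-2}\mathsf n(x/\vs)$ up to an error $O(v^2/\vs)$ in $L^1(dx)$. So (i) gives
$$d_W(M,(\vs-v)G)=\int\frac1\vs\mathsf n\Big(\frac x\vs\Big)\Big|a\Big(\frac{x^2}{\vs^2}-1\Big)+\frac{vx}\vs-S_M(x)\Big|dx+o(1+|v|).$$
Replace $x$ by $x+U$ in the integral and take the expectation. Dropping $U$ again everywhere except in $S_M$ costs $O((1+|v|)/\vs)$, and $x+U$ is uniform modulo $b$. Hence the integral is $\E|a(G^2-1)+vG-S_{M-c_T}(U)|+o(1+|v|)$. By \eqref{eq:S}, $S_{M-c_T}\to S_B$ in $L^2([0,b])$. This proves \eqref{eq:lim1} and \eqref{eq:lim2}. Finally, \eqref{eq:c2} gives $|v_T|\le\gamma T^{-1/2}\int_0^T\eta\le CT^{-1/2}\int_0^T\bar\Phi$.
\end{proof}

\subsection{Application to linear processes}

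For the processes of \cite{HHKR}, now with an arbitrary kernel, all the quantities are explicit.

\begin{theorem}\label{th:lin}
Let the process be linear and started at $0$, with $0<\rho<1$. Then \eqref{eq:lim1} and \eqref{eq:lim2} hold with $b$ as in Lemma \ref{lem:lin} and
$$\gamma^2=\frac{\mu\vartheta^2}{1-\rho},\qquad a=\frac{m_3}{6\vartheta^2}+\frac{m\rho}{2(1-\rho)},\qquad v_T\sim-\frac{\gamma}{2(1-\rho)\sqrt T}\int_0^T\bar\Phi .$$
\begin{itemize}
\item[(i)] Suppose that $b>0$, and that $m=0$ or $\bar\Phi\in L^2$. Then $\C(0)>\C_0$, and one can take
$$\E e^{iu_jB}=\exp\Big(\mu\int_0^\infty\E\big[e^{iu_jm\Sigma_t}-1-iu_jm\Sigma_t\big]dt\Big).$$
\item[(ii)] In all other cases $S_B=0$ and $\C(0)=\C_0$.
\end{itemize}
In particular, $\sqrt T\,d_W(F_T,\mathcal N(0,\gamma^2))\to\C(0)$ if $\sqrt t\,\bar\Phi(t)\to0$. If $\sqrt t\,\bar\Phi(t)\to\infty$, then
$$d_W(F_T,\mathcal N(0,\gamma^2))\sim\frac{\gamma}{\sqrt{2\pi}\,(1-\rho)T}\int_0^T\bar\Phi .$$
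\end{theorem}

\begin{proof}
Lemma \ref{lem:lin} gives $\gamma$ and $a$. The function $y=\E\tilde\lambda-\E\lambda$ solves $y=\sigma^2\bar\Phi+\Phi*y$, so $y=\sigma^2\eta$ and $\gamma^2T-\vs_T^2=\gamma^2\int_0^T\eta$. By dominated convergence, $\int_0^T\eta\sim(1-\rho)^{-1}\int_0^T\bar\Phi$. This gives $v_T$.

In case (i), $m^2\int_0^\infty\E\Sigma_t^2\,dt<\infty$ by \eqref{eq:Sigma}, because $\Sigma_t$ has the law of $\Sigma^{s}_{s+t}$ defined there. The formula for $B$ then follows from \eqref{eq:cf}. It shows that $\E e^{iu_1B}\ne0$, so $S_B(U)$ is centered and not zero. The convex function $x\mapsto\E|a(G^2-1)-x|$ is not affine on any neighbourhood of $0$. Hence Jensen's inequality $\C(0)\ge\C_0$ is strict.

In case (ii) with $b>0$, \eqref{eq:equi} shows that $B$ is uniform modulo $b$, so $S_B=0$. The last assertions follow from \eqref{eq:lim2} and from $\C(v)\sim|v|\sqrt{2/\pi}$ as $|v|\to\infty$.
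\end{proof}

\noindent For $\Phi(t)=\alpha e^{-\beta t}$, the last term in \eqref{eq:Mlin} is $m(\lambda_T-\mu)/\beta$. One can therefore take $B=m\tilde\lambda_0/\beta$.

\subsection{Application to non-linear processes}

\begin{prop}\label{prop:rigid}
Assume that $h>0$ and $m\neq0$. Assume also that there are no $r,\eps>0$ such that $\Phi\in\eps\Z$ a.e.\ on $(0,r)$. Then either $b=0$, or the process coincides with a linear Hawkes process with kernel $\ell\Phi\ge0$ for some $|\ell|\le1$.
\end{prop}

\noindent The hypothesis on $\Phi$ holds for exponential, Erlang and power-law kernels. Under these assumptions the limit \eqref{eq:lim1} is therefore $\C_0$ for every process that is not linear.

\begin{proof}
Assume $b>0$. For a finite family $\omega$ of real numbers put $V_\omega=\sum_{r\in\omega}\Phi(\cdot-r)$ and
$$J(t,\omega)=\int_\R\big[h\big(V_\omega(s)+\Phi(s-t)\big)-h(V_\omega(s))\big]ds .$$
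Since translations are continuous in $L^1$, $J$ is continuous in $t$ and in the points of $\omega$.

\medskip\noindent\textbf{Step 1: $J$ is constant.}
Take the process started at $0$, and consider the event that $H^t$ and $H$ have the same points in $(t,T]$. On this event the configuration $\omega$ of $H$ in $(0,T]$ has the Lebesgue density
$$\prod_{r\in\omega}(\lambda_r\wedge\lambda^t_r)\,\exp\Big(-\int_0^T\lambda_s\vee\lambda_s^t\,ds\Big),$$
which is positive. On the same event, $|\hat M^t_T+mJ(t,\omega)|\le|m|\bar\Phi(T-t)$. So Lemma \ref{lem:dist} gives, for a.e.\ $(t,x,\omega)$,
$$\operatorname{dist}(x-mJ(t,\omega),b\Z)\le2|m|\bar\Phi(T-t).$$
Fix a good $x$ and let $T\to\infty$. By continuity and translation invariance, $x-mJ(t,\omega)\in b\Z$ for all $(t,\omega)$. By connectedness $J$ depends only on the number of points of $\omega$. Sending these points to $+\infty$ shows that $J=J(0,\emptyset)$.

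\medskip\noindent\textbf{Step 2: $h-\mu$ is additive.}
Let $\nabla(p,q;y)=h(p+q+y)-h(p+y)-h(q+y)+h(y)$, so that $|\nabla|\le2|p|$. By Step 1,
$$\int_\R\nabla\big(V_{\omega_1}(s),V_{\omega_2}(s);V_{\omega'}(s)\big)ds=0\qquad\text{for all }\omega_1,\omega_2,\omega'.$$
Take $\omega_1,\omega_2\subset(-\infty,T]$, and let $\omega'$ be Poisson with rate $n$ on $(T,T+n]$. For $T<s\le T+n$ the variable $V_{\omega'}(s)$ is compound Poisson. Its jump law $Q$ is the image under $\Phi$ of the uniform law on $(0,s-T)$, and the support of $Q$ generates a dense subgroup of $\R$.

The function $k=h(\cdot+q)-h$ is bounded and Lipschitz. Adding one jump changes the law of $V_{\omega'}(s)$ by $o(1)$ in total variation as $n\to\infty$. So every limit point of the functions $y\mapsto\E k(V_{\omega'}(s)+y)$ satisfies the Choquet-Deny equation for $Q$, and is constant. Thus $\E\nabla(p,q;V_{\omega'}(s))\to0$. By dominated convergence, $\int_{-\infty}^T\nabla(V_{\omega_1},V_{\omega_2};0)\,ds=0$.

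Since $T$ is arbitrary, the integrand vanishes a.e.\ after the last point of $\omega_1\cup\omega_2$. By Fubini's theorem and continuity, $h_0=h-\mu$ is additive on the semigroup generated by the essential range of $\Phi$.

\medskip\noindent\textbf{Step 3: conclusion.}
Let $p,q\ne0$ belong to this semigroup. If they have the same sign, choose integers $n,l\to\infty$ with $|np-lq|\le|q|$. Then $|nh_0(p)-lh_0(q)|\le|q|$, and so $h_0(p)/p=h_0(q)/q$. For opposite signs use $np+lq$ in the same way. Hence $h_0(p)=\ell p$ on the closure of the semigroup. Finally $\ell p\ge0$, because $h(np)>0$ for all $n$.
\end{proof}

\begin{remark}
Some hypothesis on $\Phi$ is needed. Take $\nu=\delta_1$, $\Phi=\frac14(\1_{(0,1]}+\sqrt2\,\1_{(1,2]})$ and $h(x)=1+\frac1{100}(\sin8\sqrt2\pi x-\sin8\pi x)$. Then $\lambda_t=1+P(H[t-1,t))-P(H[t-2,t-1))$ with $P(n)=\frac1{100}\sin2\sqrt2\pi n$. The drift terms cancel in $K^0$, so $b=1$, although the process is not linear.
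\end{remark}

\noindent\textbf{Conclusion.} The bound \eqref{eq:old} can be replaced by an exact asymptotic formula, with no moment condition on the kernel for linear or stationary processes. The case where (C) fails, and the analogous formula in the Kolmogorov distance, are not settled here.

\section{Appendix}\label{sec:app}

\subsection{General estimates}

This subsection applies to both versions of the process and does not use (C). We write $M=M_T$.

Let $Y_t$, $0<t\le T$, be a process which may depend on $T$, and let $\tilde Y$ be stationary and integrable. We write $Y\simeq\tilde Y$ if $\E|Y_t|$ is bounded and $\E|Y_t-\tilde Y_t|\to0$ as $t\wedge(T-t)\to\infty$. By the ergodic theorem this implies $T^{-1}\int_0^TY_t\,dt\to\E\tilde Y_0$ in $L^1$. Put
\begin{align*}
p_t&=\E_t\int_{t\vee0}^T(\lambda^t_s-\lambda_s)ds,&q_s&=\int_0^s\lambda_t(\lambda_s-\lambda^t_s)_+dt,\\
\tilde p_t&=\E_t\int_t^\infty(\tilde\lambda^t_s-\tilde\lambda_s)ds,&\tilde q_s&=\int_{-\infty}^s\tilde\lambda_t(\tilde\lambda_s-\tilde\lambda^t_s)_+dt .
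\end{align*}

\begin{lemma}\label{lem:stat}
We have $\E|\hat M^t_T-K^t|^2\to0$ as $t\wedge(T-t)\to\infty$. For $V\in\{\lambda,\lambda p,q\}$ and $k\in\{0,1,2\}$, we have $V_t(\hat M^t_T)^k\simeq\tilde V_t(K^t)^k$.
\end{lemma}

\begin{proof}
We begin with a product rule. Let $V\simeq\tilde V$ be adapted, and let $Y\simeq\tilde Y$ satisfy $\E_t|Y_t|+\E_t|\tilde Y_t|\le C$. Then $VY\simeq\tilde V\tilde Y$, because for every $A>0$
$$\E|V_tY_t-\tilde V_t\tilde Y_t|\le C\,\E|V_t-\tilde V_t|+A\,\E|Y_t-\tilde Y_t|+C\,\E\big[|\tilde V_0|\1_{\{|\tilde V_0|>A\}}\big].$$
By Lemma \ref{lem:couple}, $\lambda\simeq\tilde\lambda$, and for $t+r\le T$
$$\E|\hat M^t_T-K^t|^2+\E|p_t-\tilde p_t|\le C\Big(\bar\psi(r)+\int_t^{t+r}\eta\Big).$$
Hence $p\simeq\tilde p$ and $(\hat M^t_T)^k\simeq(K^t)^k$. Their conditional absolute moments are bounded by \eqref{eq:c1}.

It remains to show that $q\simeq\tilde q$. With $t=s-l$,
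$$\E|q_s-\tilde q_s|\le\sigma^2\bar\psi(s)+\int_0^s\E\big|\lambda_t(\lambda_s-\lambda_s^t)_+-\tilde\lambda_t(\tilde\lambda_s-\tilde\lambda^t_s)_+\big|\,dl .$$
The integrand is at most $C\psi(l)$. For each $l$ with $\psi(l)<\infty$ it tends to $0$ as $s\to\infty$, by \eqref{eq:c2} and the product rule. Dominated convergence concludes.
\end{proof}

\begin{lemma}\label{lem:smooth}
We have $d_W(M,\vs G)\le C$, and
$$\lim_{\eps\to0}\ \limsup_{T\to\infty}\sup_{\|\vp'\|\le1,\ \|\vp''\|\le\eps}\big|\E\vp(M)-\E\vp(\vs G)-a\,\E[\vp'(\vs G)(G^2-1)]\big|=0 .$$
\end{lemma}

\begin{proof}
Let $\vp$ be $1$-Lipschitz and let $f$ solve Stein's equation. By \eqref{eq:ibp} and Taylor's formula,
\begin{align*}
\E[Mf(M)]={}&\vartheta^2\E[f'(M)\Lambda_T]+m\int_0^T\E[f'(M)\lambda_t\hat M^t_T]dt\\
&+\E\int_0^T\!\!\int\lambda_tx\Delta_{t,x}^2\int_0^1(1-z)f''(M+z\Delta_{t,x})\,dz\,\nu(dx)\,dt .
\end{align*}
We integrate the first two terms by parts once more. By \eqref{eq:CO},
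$$\Lambda_T-\E\Lambda_T=\mathcal R_T+\int_{(0,T]}p_t(dH_t-\lambda_tdt),$$
where $\mathcal R_T$ is the same integral over $(-\infty,0]$. It vanishes for the process started at $0$. In the stationary case, \eqref{eq:c1} gives
$$\E\mathcal R_T^2\le\sigma^2\int_0^\infty\Big(\int_l^{l+T}\psi\Big)^2dl\le C\int_0^T\bar\psi=o(T).$$
Since $\|f'\|\le1/\vs$, we obtain
$$\E[f'(M)(\Lambda_T-\E\Lambda_T)]=\E\int_0^T\!\!\int\lambda_tp_t\,[f'(M+\Delta_{t,x})-f'(M)]\,\nu(dx)\,dt+o(1).$$
Next, $\int_0^{\lambda_s}(\1_{\{\theta\le\lambda^t_s\}}-\1_{\{\theta\le\lambda_s\}})d\theta=-(\lambda_s-\lambda^t_s)_+$. So \eqref{eq:ibp} and Fubini's theorem give
$$\int_0^T\E[f'(M)\lambda_t\hat M^t_T]dt=-\E\int_0^T\!\!\int q_sx\,[f'(M+\Delta_{s,x})-f'(M)]\,\nu(dx)\,ds .$$
Write $\iint$ for integration against $dz\,\nu(dx)$ on $[0,1]\times\R$. Since $\vs^2=\vartheta^2\E\Lambda_T$, we have shown that, uniformly in $\vp$,
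\begin{gather}
\E\vp(M)-\E\vp(\vs G)=-\E\int_0^T\!\!\iint w_t\,f''(M+z\Delta_{t,x})\,dt+o(1),\label{eq:id}\\
w_t=\Delta_{t,x}\big[(1-z)\lambda_tx\Delta_{t,x}+\vartheta^2\lambda_tp_t-mxq_t\big].\notag
\end{gather}
The weight $w_t$ is a polynomial in $(z,x)$, of degree at most $3$ in $x$, and Lemma \ref{lem:stat} applies to its coefficients. In particular $\E\iint|w_t|\le C$. With $\|f''\|\le2/\vs^2$ this proves the first claim.

Now let $\|\vp''\|\le\eps\le1$. By Lemma \ref{lem:stat} we may replace $w$ in \eqref{eq:id} by its stationary version $\tilde w$, at a cost $o(1)$. By \eqref{eq:stein},
$$\vs^2|f''(M+z\Delta_{t,x})-f''(M)|\le4\big(1\wedge\eps|x+K^t|\big)+4\big(1\wedge|\hat M^t_T-K^t|\big).$$
Replacing $f''(M+z\Delta_{t,x})$ by $f''(M)$ therefore costs at most $C\,\E\iint|\tilde w_0|(1\wedge\eps|x+K^0|)+o(1)$. The first term tends to $0$ with $\eps$. By the ergodic theorem, what remains is $-T\,\E f''(M)\,\E\iint\tilde w_0+o(1)$.

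Let $\chi_\pm=\E[\tilde\lambda_0\int_0^\infty(\tilde\lambda^0_s-\tilde\lambda_s)_\pm ds]$. We have $\E_0K^0=0$ and $\E[\tilde\lambda_0(K^0)^2]=\vartheta^2(\chi_++\chi_-)$. Also $\E[\tilde\lambda_0\tilde p_0]=\chi_+-\chi_-=\chi$, and $\E\tilde q_0=\chi_-$ by stationarity. Hence
$$\E\iint\tilde w_0=\tfrac12\big(\sigma^2m_3+m\vartheta^2(\chi_++\chi_-)\big)+m\vartheta^2(\chi_+-\chi_-)-m\vartheta^2\chi_-=\frac\kappa2 .$$
Finally $|\E f''(M)-\E f''(\vs G)|\le\|f'''\|\,d_W(M,\vs G)\le C\eps/\vs^2$. The second claim follows from \eqref{eq:herm}.
\end{proof}

\begin{lemma}\label{lem:harm}
$\int\E g(M+z)\Pi(dz)-\E g(M)\to0$, uniformly over $\|g\|\le1$, $\|g'\|\le1$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:ibp} to $H((0,T])-\Lambda_T$, whose variance is $O(T)$. This gives
$$\frac1T\,\E\int_0^T\!\!\int\lambda_t[g(M+\Delta_{t,x})-g(M)]\,\nu(dx)\,dt=O(T^{-1/2}).$$
By Lemma \ref{lem:stat}, the left side equals $\E\int[g(M+z)-g(M)]\Pi_T(dz)+o(1)$, where
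$$\Pi_T=\frac1T\int_0^T\tilde\lambda_t\int\delta_{x+K^t}\,\nu(dx)\,dt .$$
Birkhoff's theorem, applied to a countable convergence-determining class, shows that $\Pi_T\to\sigma^2\Pi$ weakly a.s. So the convergence holds a.s.\ in the bounded Lipschitz norm. It also holds in mean, because the total masses converge in $L^1$. It remains to note that $z\mapsto g(M+z)-g(M)$ is bounded by $2$ and $1$-Lipschitz.
\end{proof}

Let $\mathcal G_\eps$ be the set of complex $\eps$-Lipschitz functions bounded by $1$. Let $\mathcal W_{T,r}$ be the set of complex random variables bounded by $1$ which depend only on the atoms of $N$ with time outside $(0,T-r]$.

\begin{lemma}\label{lem:indep}
There is $C$ such that for all $r,\eps>0$,
$$\limsup_{T\to\infty}\sup_{g\in\mathcal G_\eps,\ W\in\mathcal W_{T,r}}\big|\E[Wg(M)]-\E W\,\E g(\vs G)\big|\le C\eps .$$
\end{lemma}

\begin{proof}
We may take $g$ real. Let $f$ solve Stein's equation for $g$, so that $\|f\|\le3/\vs$, $\|f'\|\le4/\vs^2$ and $\|f''\|\le2\eps/\vs^2$. We must bound $\E[W(\vs^2f'(M)-Mf(M))]$. Replacing the factor $M$ by $M_{T-r}$ costs $O(\sqrt r/\vs)$. Since $DW=0$ at times in $(0,T-r]$, formula \eqref{eq:ibp} and Taylor's formula give
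$$\E[Wf(M)M_{T-r}]=\E\Big[Wf'(M)\int_0^{T-r}\lambda_t(\vartheta^2+m\hat M^t_T)\,dt\Big]+O(\eps).$$
By Lemma \ref{lem:stat}, the time integral is $\vs^2+o(T)$ in $L^1$.
\end{proof}

\subsection{Specific estimates for the arithmetic case}

In this subsection $b>0$. Let $\mathcal D^t=|H^t-H|$, which includes the atom at $t$, and let
$$\Sigma^t_T=\int_{[t,T]}\bar\Phi(T-r)\,\mathcal D^t(dr).$$

\begin{lemma}\label{lem:dist}
Let the process be started at $0$. Then
\begin{equation}\label{eq:Sigma}
\E_t(\Sigma^t_T)^2\le(\eta^2+\psi*\eta^2)(T-t),
\end{equation}
and $\eta^2+\psi*\eta^2$ is integrable if $\bar\Phi\in L^2$. For a.e.\ $t\le T$ and $\nu$-a.e.\ $x$, a.s.\ on $\{\lambda_t>0\}$,
\begin{equation}\label{eq:dist}
\operatorname{dist}(\Delta_{t,x},b\Z)\le|m|\,\Sigma^t_T .
\end{equation}
\end{lemma}

\begin{proof}
After $t$, the intensity $|\lambda^t_s-\lambda_s|$ of $\mathcal D^t$ is at most $\int_{[t,s)}|\Phi(s-r)|\mathcal D^t(dr)$. Since $\bar\Phi=\eta-|\Phi|*\eta$, it follows that
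$$0\le\Sigma^t_T\le\eta(T-t)+\int_{(t,T]}\eta(T-s)\big(\mathcal D^t(ds)-|\lambda^t_s-\lambda_s|ds\big).$$
The isometry and \eqref{eq:c1} give \eqref{eq:Sigma}. The integrability follows from Young's inequality.

We next transfer the lattice property from the stationary process. The event $A_n=\{\int_0^n\zeta\le1/n\}$ belongs to $\F_0$ and has positive probability. Indeed, the points of $\tilde H$ before $-R$ contribute at most $n\sigma^2\bar\Phi(R)$ in mean to $\int_0^n\zeta$, which is less than $1/n$ for large $R$. Given $\F_{-R}$, there is a positive probability that $\tilde H$ has no point in $(-R,0]$.

Put $\Xi_t=\lambda_t\int|e^{iu_1(x+\hat M^t_\infty)}-1|\nu(dx)$. Its stationary counterpart vanishes a.s., by the definition of $b$. Since $(\lambda_t,\hat M^t_\infty)$ is independent of $\F_0$,
$$\E\Xi_t\le2\,\E\big[|\lambda_t-\tilde\lambda_t|\,\big|\,A_n\big]+\E\big[\lambda_t\big(2\wedge u_1|\hat M^t_\infty-K^t|\big)\,\big|\,A_n\big].$$
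On $A_n$ we have $\int_0^n\hat\zeta\le C/n$. By Lemma \ref{lem:couple}, the first term has integral at most $C/n$ over $(0,n)$, and
$$\E\big[|\hat M^t_\infty-K^t|^2\,\big|\,A_n\big]\le C\big(1/n+\bar\psi(n-t)\big).$$
The conditional law of $\lambda_t$ does not depend on $n$. Letting $n\to\infty$ gives $\E\Xi_t=0$ for a.e.\ $t$. Thus $x+\hat M^t_\infty\in b\Z$ on $\{\lambda_t>0\}$.

Until the first point of $\mathcal D^t$ after $T$, its intensity is bounded by an $\F_T$-measurable function whose integral over $(T,\infty)$ is $\Sigma^t_T$. So, given $\F_T$, with probability at least $e^{-\Sigma^t_T}>0$ there is no such point. On that event $|\hat M^t_\infty-\hat M^t_T|\le|m|\Sigma^t_T$. Both sides of \eqref{eq:dist} are $\F_T$-measurable, so \eqref{eq:dist} follows.
\end{proof}

\begin{lemma}\label{lem:arith}
Let the process be stationary, or started at $0$ and satisfying {\rm(C)}. For $u=u_j$ with $j\ne0$,
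\begin{equation}\label{eq:twist}
\lim_{\eps\to0}\ \limsup_{T\to\infty}\ \sup_{g\in\mathcal G_\eps}\big|\E[e^{iuM_T}g(M_T)]-\E e^{iuM_T}\,\E g(\vs G)\big|=0 .
\end{equation}
Moreover, there are constants $c_T$ such that $M_T-c_T$ converges in law modulo $b$.
\end{lemma}

\begin{proof}
Write $\tilde M(s,t]$ for the increment of the stationary martingale, and $Z_r=\E_{-r}\,e^{iu\tilde M(-r,0]}$.

\medskip\noindent\textbf{Step 1: two sufficient conditions.}
Each of the following implies \eqref{eq:twist}:
$$\text{(A)}\quad\lim_{r\to\infty}\E|Z_r|=0,\qquad\qquad\text{(B)}\quad\lim_{r\to\infty}\limsup_{T\to\infty}\inf_{W\in\mathcal W_{T,r}}\E|e^{iuM_T}-W|=0 .$$
For (B) this is Lemma \ref{lem:indep}. Under (A), replace $g(M_T)$ by $g(M_{T-r})$ and condition on $\F_{T-r}$. By \eqref{eq:c2}, $M_T-M_{T-r}-\tilde M(T-r,T]\to0$ in $L^2$ as $T\to\infty$. Hence
$$\limsup_T\sup_{g\in\mathcal G_\eps}|\E[e^{iuM_T}g(M_T)]|\le\E|Z_r|+C\eps\sqrt r .$$
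This proves \eqref{eq:twist}, and also that $\E e^{iuM_T}\to0$ under (A).

\medskip\noindent\textbf{Step 2: the stationary process.}
Let $Y_r=e^{iu\tilde M(-r,0]}\overline{Z_r}$. For $r<r'$ we have $Z_{r'}=\E_{-r'}[e^{iu\tilde M(-r',-r]}Z_r]$. Hence $\E[Y_{r'}\overline{Y_r}]=\E|Z_{r'}|^2$, and
$$\E|Y_r-Y_{r'}|^2=\E|Z_r|^2-\E|Z_{r'}|^2 .$$
So $Y_r$ converges in $L^2$ to some $Y$, and $e^{-iu\tilde M(-r,0]}Y$ is $\F_{-r}$-measurable for every $r\geq0$. By tail triviality $|Y|$ is constant. If $Y=0$, then (A) holds.

Otherwise put $\xi=Y/|Y|$ and $\xi_t=\xi\circ\tau_t$. Then $e^{-iu\tilde M(0,T]}\xi_T\overline{\xi_0}$ is $\F_{-r}$-measurable for every $r$, so it is constant. Therefore
\begin{equation}\label{eq:cob}
e^{iu\tilde M(0,T]}=e^{iuc_T}\,\xi_T\overline{\xi_0},\qquad c_T\text{ deterministic},\quad\xi\ \F_0\text{-measurable},\quad|\xi|=1 .
\end{equation}
The integers $j$ for which \eqref{eq:cob} has a solution at $u=u_j$ form a group $k\Z$. For $j\notin k\Z$ we have (A). For $j\in k\Z$ we have (B): replace $\xi_T$ by its conditional expectation given the atoms of $N$ in $(T-r,T]$.

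If $k\ne0$, take $c_T$ and $\xi$ from \eqref{eq:cob} at $u_k$. The same approximation gives $\E e^{iu_{lk}(M_T-c_T)}\to|\E\xi^l|^2$ for all $l\in\Z$. The other Fourier coefficients tend to $0$. If $k=0$, all those with $j\neq0$ tend to $0$. In both cases $M_T-c_T$ converges in law modulo $b$.

\medskip\noindent\textbf{Step 3: the process started at $0$, with $m=0$ or $\bar\Phi\in L^2$.}
By Lemma \ref{lem:dist},
\begin{equation}\label{eq:tail}
\E\int_0^{T-r}\!\!\int\!\!\int\big|D_{(t,\theta,x)}e^{iuM_T}\big|^2d\theta\,\nu(dx)\,dt\le Cu^2m^2\int_r^\infty(\eta^2+\psi*\eta^2),
\end{equation}
where the right side is read as $0$ if $m=0$. It tends to $0$ as $r\to\infty$. Applying \eqref{eq:Poinc} conditionally on the atoms outside $(0,T-r]$ gives (B).

Let $W_T=e^{iu_1M_T}\circ\tau_{-T}$, which is a functional of the process started at $-T$ and observed up to $0$. Let $V=W_T\overline{W_{T'}}$, and mark with a prime the objects attached to $T'$. For $t\le0$,
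$$|D_{(t,\theta,x)}V|=\big|\1_{\{\theta\le\lambda_t\}}(e^{iu_1\Delta_{t,x}}-1)-\1_{\{\theta\le\lambda'_t\}}(e^{iu_1\Delta'_{t,x}}-1)\big| .$$
The contribution of $t<-r$ to $\E\int|DV|^2$ is small for large $r$, uniformly in $T,T'$, by \eqref{eq:tail}. The contribution of $-r\le t\le0$ is at most
$$\int_{-r}^0\E\Big[4|\lambda_t-\lambda'_t|+\lambda_t\big(4\wedge u_1^2|\Delta_{t,x}-\Delta'_{t,x}|^2\big)\Big]dt ,$$
where $\Delta_{t,x}-\Delta'_{t,x}$ does not depend on $x$. This tends to $0$ as $T,T'\to\infty$: compare both processes with the stationary one by \eqref{eq:c2}.

By \eqref{eq:Poinc}, $\E|V-\E V|^2\to0$. So $W_T$ and $W_{T'}$ agree up to a deterministic rotation and an error $o(1)$ in $L^2$. By compactness of the circle, $W_{T'}$ converges in law along some sequence $T'\to\infty$. Suitable rotations of $W_T$ then converge to the same law as $T\to\infty$.

\medskip\noindent\textbf{Step 4: the linear process started at $0$, with $m\ne0$ and $\bar\Phi\notin L^2$.}
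A cluster is a single point with probability at least $e^{-1}$, and then $\Sigma_t=\bar\Phi(t)$. By \eqref{eq:cf},
\begin{equation}\label{eq:equi}
|\E e^{iuM_r}|\le\exp\Big(-\frac\mu e\int_0^r\big(1-\cos(um\bar\Phi(t))\big)dt\Big)\longrightarrow0\qquad(r\to\infty).
\end{equation}
Given $\F_{-r}$, the variable $\tilde M(-r,0]$ is the sum of two independent terms. One is a copy of $M_r$, produced by the new immigrants, and the other comes from the descendants of earlier points. Hence $|Z_r|\le|\E e^{iuM_r}|$. So (A) holds for every $j\ne0$, and $M_T$ converges modulo $b$ to the uniform law.
\end{proof}

\end{document}
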